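\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{krule}{Reduction Rule}

\newcommand{\myparagraph}[1]{\medskip\noindent{\textbf{\sffamily #1}\ \ }}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\APT}{\textup{APT($\Pi$)}}
\newcommand{\cO}{\mathcal{O}}

\title{A Short Proof of Linear Kernels for $\lambda$-extendible Properties\\
Parameterized Above the Poljak-Turz\'{i}k Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Poljak and Turz\'{i}k (\emph{Discrete Mathematics} 1986) proved that if $\Pi$ is a $\lambda$-extendible property, then a connected graph with $n$ vertices and $m$ edges has a subgraph in $\Pi$ with at least $\lambda m+\frac{1-\lambda}{2}(n-1)$ edges. Crowston et al.\ (\emph{FSTTCS} 2013) considered the problem of exceeding this bound by $k$, for strongly $\lambda$-extendible $\Pi$. They gave kernels with $\cO(k^2)$ vertices when $\lambda\ne\frac12$ or $\Pi$ contains all triangles, and with $\cO(k^3)$ vertices when $\Pi$ is a hereditary property of simple or oriented graphs. Etscheid and Mnich (\emph{Algorithmica} 2018) improved these bounds to $\cO(k)$.

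We give a short, self-contained proof of the theorem, with the linear bound. The earlier proofs start from a decomposition into a forest of cliques. Ours uses a perfect matching and a parity argument instead. The kernel for \textsc{Max-Cut} above the Edwards-Erd\H{o}s bound is a special case of the proof, and is not assumed.
\end{abstract}

\section{Introduction}

A \emph{kernelization} for a parameterized problem is a polynomial-time algorithm that replaces an instance with parameter $k$ by an equivalent instance, the \emph{kernel}, whose size is bounded by a function of $k$. This paper concerns a family of subgraph problems in which $k$ measures how far a solution must exceed a guaranteed value.

\myparagraph{Context and Related Work.}
Every connected graph with $n$ vertices and $m$ edges has a cut with at least $\frac m2+\frac{n-1}4$ edges~\cite{Edwards}. Poljak and Turz\'{i}k~\cite{PT} extended this bound from bipartiteness to all $\lambda$-extendible properties $\Pi$, for which it reads $\lambda m+\frac{1-\lambda}2(n-1)$. The problem \APT{} asks whether the bound can be exceeded by $k$. For \textsc{Max-Cut}, its parameterized complexity was a question of Mahajan and Raman~\cite{MR}, answered by Crowston, Jones and Mnich~\cite{CJM}.

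Mnich, Philip, Saurabh and Such\'{y}~\cite{MPSS} introduced strong $\lambda$-extendibility and adapted the method of~\cite{CJM} to it. They showed that a \textsc{No}-instance becomes a \emph{forest of cliques}, a graph whose blocks are complete, after the deletion of $\cO(k)$ vertices. That result needs four one-way reduction rules, a structural lemma showing that some rule always applies, and a case analysis showing that the rules are safe.

Crowston, Jones, Muciaccia, Philip, Rai and Saurabh~\cite{CJMPRS} obtained polynomial kernels by bounding the number and the sizes of several types of blocks in this forest. When $\Pi$ is bipartiteness, they invoke the separate cubic kernel of~\cite{CGJM}. Etscheid and Mnich~\cite{EM}, also working with a forest of cliques, brought the number of vertices down to $\cO(k)$. The same kind of decomposition underlies recent work on multigraphs~\cite{LPW}.

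\myparagraph{Our Results and their Implications.}
We give a new proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $0<\lambda<1$, and let $\Pi$ be a strongly $\lambda$-extendible property of (possibly oriented and/or labelled) graphs. Each of the following conditions implies that \APT{} has a kernel with $\cO(k)$ vertices:
\begin{enumerate}
\item $\lambda\ne\frac12$;
\item every triangle, however oriented and labelled, belongs to $\Pi$;
\item $\Pi$ is hereditary, and is a property of simple graphs or of oriented graphs.
\end{enumerate}
\end{theorem}

The main theorem of~\cite{CJMPRS} is this statement with $\cO(k^2)$ vertices under condition 1 or 2, and $\cO(k^3)$ vertices under condition 3. The linear bound is due to~\cite{EM}. Our contribution is the proof, which relies on no result from these papers. It needs no one-way rules, no forest of cliques and no classification of blocks, and it treats \textsc{Max-Cut} together with the other hereditary properties. Since $q$-colourability and acyclicity are hereditary and strongly extendible~\cite{MPSS}, the theorem covers the standard examples.

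\begin{corollary}
Parameterized above the Poljak-Turz\'{i}k bound, \textsc{Max-Cut}, \textsc{Max $q$-Colorable Subgraph} and \textsc{Oriented Max Acyclic Digraph} have kernels with $\cO(k)$ vertices.
\end{corollary}

\myparagraph{An outline of the proof.}
We rescale the objective into a superadditive set function, the \emph{gain}, under which an edge is worth $0$. In a \textsc{No}-instance, a maximal choice gives a set $S$ of $\cO(k)$ vertices such that $G-S$ has a perfect matching and no three matching edges together have positive gain (Section~\ref{sec:prelim}). This set is used only in the analysis and is never computed.

Under condition 1 or 2, the components of $G-S$ have at most four vertices, and each of them yields a fixed gain when attached to $S$. So a \textsc{No}-instance is already small (Section~\ref{sec:easy}).

Under condition 3 we may take $\lambda=\frac12$, and we apply three local rules. The graph $G-S$ splits into cliques of even order, whose adjacencies form a digraph with out-degrees at most one. A single parity argument controls how these cliques meet $S$. Counting in-degrees then bounds their total size (Section~\ref{sec:half}).

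Several ingredients come from earlier work, and we reprove them to keep the paper self-contained. Lemma~\ref{lem:basic} rescales basic facts from~\cite{MPSS,CJMPRS}. Lemma~\ref{lem:dichotomy} and its proof are condensed from~\cite{CJMPRS}. Reduction Rules~\ref{rule:pendant} and~\ref{rule:chain} are variants of rules in~\cite{CGJ,CJMPRS}, and Reduction Rule~\ref{rule:twins} is a variant of the twin rules used for \textsc{Max-Cut}~\cite{CGJM,EM}. Induced stars, depth-first search and the bonus from an odd number of edges are familiar tools for bounds of this type; see~\cite{EGK,GY,CGJ}. Vertices adjacent to exactly one end of a matching edge also play a role in~\cite{LLS}. What we believe to be new is the choice of $S$ in Lemma~\ref{lem:S} and the analysis built on it.

\section{Definitions}

We fix one kind of graph: simple, oriented, edge-labelled from a finite set, or both oriented and labelled. Subgraphs inherit orientations and labels. Words such as \emph{adjacent}, \emph{connected}, \emph{clique} and \emph{bipartite} refer to the underlying simple graph. We write $e(X)$ for the number of edges inside a vertex set $X$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. We abbreviate $X\cup\{v\}$ to $X+v$. A property is \emph{hereditary} if it is closed under taking induced subgraphs.

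\begin{definition}[\cite{MPSS}]
For $0<\lambda<1$, a property $\Pi$ is \emph{strongly $\lambda$-extendible} if the following hold.
\begin{itemize}
\item \textsc{Inclusiveness.} All graphs with underlying graph $K_1$ or $K_2$ are in $\Pi$.
\item \textsc{Block additivity.} A graph is in $\Pi$ exactly when all its blocks are.
\item \textsc{Extension.} Suppose that $(X,Y)$ partitions $V(G)$ and that $G[X],G[Y]\in\Pi$. For any positive edge weights, one can obtain a graph in $\Pi$ from $G$ by deleting edges between $X$ and $Y$, while retaining at least a $\lambda$ fraction of the weight between $X$ and $Y$.
\end{itemize}
\end{definition}

We use extension only with unit weights. By the first two conditions, every forest is in $\Pi$.

Fix such a property $\Pi$, and put $\mu=\frac{1-\lambda}2$. Let $\beta(G)$ be the largest number of edges in a spanning subgraph of $G$ that belongs to $\Pi$. Throughout, $G=(V,E)$ is a connected graph with $n$ vertices. Its \emph{excess} is
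\[
\ex(G)=\beta(G)-\lambda|E|-\mu(n-1).
\]

\begin{center}
\fbox{\begin{tabular}{ll}
\multicolumn{2}{l}{\textsc{Above Poljak-Turz\'{i}k} ($\Pi$), or \APT}\\
\textsl{Input:} & A connected graph $G$ and an integer $k$.\\
\textsl{Parameter:} & $k$\\
\textsl{Question:} & Is $\ex(G)\ge k$?
\end{tabular}}
\end{center}

\begin{definition}
The \emph{gain} of a set $X\subseteq V$, or of the graph $G[X]$, is
\[
g(X)=\frac{\beta(G[X])-\lambda e(X)}{\mu}-|X|,
\]
with $g(\emptyset)=0$. Thus $\ex(G)=\mu\,(g(V)+1)$.
\end{definition}

We call the vertex set of a matching edge a \emph{pair}. A vertex \emph{splits} a pair if it lies outside the pair and is adjacent to exactly one of its two vertices.

\section{Preliminary Results}\label{sec:prelim}

\begin{lemma}\label{lem:basic}
Let $X,Y\subseteq V$.
\begin{enumerate}[(i)]
\item If $X$ and $Y$ are disjoint, then $g(X\cup Y)\ge g(X)+g(Y)$. The inequality is strict unless $\lambda e(X,Y)$ is an integer. If $\lambda=\frac12$ and $e(X,Y)$ is odd, then $g(X\cup Y)\ge g(X)+g(Y)+2$.
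\item If $|X\cap Y|=1$ and no edge joins $X\setminus Y$ to $Y\setminus X$, then $g(X\cup Y)=g(X)+g(Y)+1$.
\item A tree on $j$ vertices has gain $j-2$. A triangle has gain $3$ if it is in $\Pi$, and gain $\frac{1-3\lambda}{1-\lambda}$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take optimal subgraphs on $X$ and on $Y$, add all edges of $G$ between them, and apply extension. This gives
\begin{equation}\label{eq:super}
\beta(G[X\cup Y])\ge\beta(G[X])+\beta(G[Y])+\lceil\lambda e(X,Y)\rceil,
\end{equation}
and all three claims follow. In (ii), block additivity gives $\beta(G[X\cup Y])=\beta(G[X])+\beta(G[Y])$. For (iii), substitute $\beta=j-1$, $\beta=3$ and $\beta=2$, respectively.
\end{proof}

In particular, a single vertex has gain $-1$, an edge has gain $0$, and a set with a perfect matching has non-negative gain. The next lemma takes the place of the decomposition into a forest of cliques.

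\begin{lemma}\label{lem:S}
There is a constant $\delta>0$, depending only on $\lambda$ and equal to $\frac13$ when $\lambda=\frac12$, with the following property. Every connected graph $G$ has $\ex(G)\ge0$ and contains a set $S\subseteq V$ such that
\begin{enumerate}[(i)]
\item $G-S$ has a perfect matching, and $\delta|S|\le g(V)+2$;
\item in every perfect matching of $G-S$, every union of at most three pairs has gain $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Graphs on four or six vertices have only finitely many possible gains. Choose $0<\delta\le\frac13$ so that each positive value among them is at least $6\delta$. For $\lambda=\frac12$ these gains are even integers, so $\delta=\frac13$ will do. Call a set $S$ \emph{admissible} if $G-S$ has a perfect matching and $\delta|S|\le g(S)+2$.

Take a depth-first search tree of $G$. While it has at least two vertices, pick a deepest leaf and remove its parent together with all remaining children of that parent. These children are leaves, and they are pairwise non-adjacent in $G$. We obtain a partition of $V$ into induced stars on at least two vertices and at most one single vertex. Hence $g(V)\ge-1$, that is, $\ex(G)\ge0$. A star on $j\ge3$ vertices has gain $j-2\ge\delta j$, and a single vertex has gain $-1\ge\delta-2$. So the union of the parts that are not edges is admissible.

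Let $S$ be an inclusion-maximal admissible set. Then (i) holds, because $g(V)\ge g(S)+g(V\setminus S)\ge g(S)$. A union $X$ as in (ii) has $g(X)\ge0$. If $g(X)>0$, then $g(X)\ge\delta|X|$, and $S\cup X$ is a larger admissible set.
\end{proof}

From now on, $S$ denotes a set given by Lemma~\ref{lem:S}.

\section{Kernel when $\lambda\ne\frac12$ or $K_3\in\Pi$}\label{sec:easy}

In this section we assume condition 1 or 2 of Theorem~\ref{thm:main}. Let $\tau$ be the least gain of a connected graph on three vertices. If all triangles are in $\Pi$, then $\tau=1$. This includes the case $\lambda>\frac12$, by~\eqref{eq:super} applied to an edge and a vertex. Otherwise $\lambda<\frac12$ and $\tau=\frac{1-3\lambda}{1-\lambda}$. In both cases $\tau+1>0$. Fix a perfect matching of $G-S$.

\begin{lemma}\label{lem:four}
Every component of $G-S$ has at most four vertices.
\end{lemma}

\begin{proof}
Otherwise some pair $P=\{x,y\}$ has edges to two other pairs $P'$ and $P''$. If only one vertex of $P$, say $x$, had a neighbour in $P'$, then Lemma~\ref{lem:basic}(ii) would give
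\[
g(P\cup P')=g(P'+x)+1\ge\tau+1>0,
\]
contrary to Lemma~\ref{lem:S}. So both $x$ and $y$ have neighbours in $P'$, and likewise in $P''$. Therefore
\begin{equation}\label{eq:triples}
0=g(P\cup P'\cup P'')\ge g(P'+x)+g(P''+y)\ge2\tau.
\end{equation}
This forces $\frac13\le\lambda<\frac12$. Since $g(P\cup P')=0$, the number $\lambda e(P,P')$ is an integer. As $1\le e(P,P')\le4$, we get $e(P,P')=3$, $\lambda=\frac13$ and $\tau=0$. We may then choose $x$ to have exactly one neighbour in $P'$. Now $P'+x$ induces a path, which has gain $1$, and this contradicts~\eqref{eq:triples}.
\end{proof}

\begin{theorem}\label{thm:easy}
Under condition 1 or 2 there is an integer $c$ such that $n\le c\,(\ex(G)+1)$ for every connected graph $G$. Consequently \APT{} has a kernel with $\cO(k)$ vertices.
\end{theorem}

\begin{proof}
If $S=\emptyset$, then $n\le4$. Otherwise let $r$ be the number of components of $G-S$. In each component choose a pair that has a neighbour in $S$, and assign the pair to one such neighbour. There are no edges between chosen pairs. By Lemma~\ref{lem:basic}(ii), a vertex of $S$ together with the $j$ pairs assigned to it has gain at least $-1+j(\tau+1)$. These sets and the unchosen pairs partition $V$, so $g(V)\ge r(\tau+1)-|S|$. Thus
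\[
n\le|S|+4r\le|S|+\frac{4\,(g(V)+|S|)}{\tau+1},
\]
which is $\cO(\ex(G)+1)$ by Lemma~\ref{lem:S}(i).

The kernelization returns the \textsc{Yes}-instance $(K_1,0)$ if $k\le0$ or $n\ge c(k+1)$. Otherwise it returns its input.
\end{proof}

\section{Kernel when $\lambda=\frac12$}\label{sec:half}

In this section $\lambda=\frac12$, and $\Pi$ is a hereditary property of simple or oriented graphs. We say that $\Pi$ is \emph{bipartiteness} if it consists of exactly the bipartite graphs.

\begin{lemma}\label{lem:dichotomy}
Either $\Pi$ is bipartiteness, or every clique on four vertices contains a triangle that belongs to $\Pi$.
\end{lemma}

\begin{proof}
Suppose first that some triangle is in $\Pi$. For simple graphs we are done. A tournament on four vertices has a vertex of out-degree at least two, and so contains a transitive triangle. It thus suffices to show that if the cyclic triangle is in $\Pi$, then so is the transitive one. Add to the cyclic triangle a new vertex with arcs to all three vertices. Extension retains two of these arcs. Their ends induce a transitive triangle, which is in $\Pi$ by heredity.

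Suppose now that no triangle is in $\Pi$. If a member of $\Pi$ is not bipartite, then its shortest odd cycle is induced, and hence is in $\Pi$. Join a new vertex to every vertex of this cycle. Extension retains more than half of the new edges, so it retains two consecutive ones. By heredity a triangle is in $\Pi$, a contradiction.

Conversely, we show by induction that every connected bipartite graph $H$ is in $\Pi$; block additivity does the rest. We may assume that $H$ has at least three vertices. Choose $v$ with $H-v$ connected, so that $H-v\in\Pi$. Add a copy $v'$ of $v$, with the same neighbours and orientations, and add an edge $vv'$. Extension gives a graph $H'\in\Pi$ that contains $H-v$, the edge $vv'$, and at least $\deg_H(v)$ edges between them. The graph $H'$ is bipartite, and the neighbours of $v$ in $H$ lie in one colour class of the connected graph $H-v$. So only one of $v,v'$ retains edges to $H-v$, and it retains all of them. Deleting the other shows that $H\in\Pi$.
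\end{proof}

\subsection{Reduction rules}

A \emph{chain} of length $\ell\ge2$ consists of triangles $u_{j-1}w_ju_j$, $1\le j\le\ell$, on $2\ell+1$ distinct vertices, subject to two conditions. None of the triangles is in $\Pi$, and every edge of $G$ at an \emph{inner} vertex of the chain (a vertex other than $u_0,u_\ell$) lies in one of the triangles.

\begin{krule}\label{rule:pendant}
If two adjacent vertices of degree two have a common neighbour, delete these two vertices. If the triangle that they formed with the neighbour is in $\Pi$, decrease $k$ by $1$.
\end{krule}

\begin{krule}[only when $\Pi$ is bipartiteness]\label{rule:twins}
If a set $C$ of at least three vertices has the property that all its members have the same closed neighbourhood $W$, and $|W|<2|C|$, delete two vertices of $C$.
\end{krule}

\begin{krule}\label{rule:chain}
If $G$ has a chain of length three, contract its middle triangle to one vertex.
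\end{krule}

\begin{lemma}\label{lem:valid}
Each rule preserves connectedness and the value of $\ex(G)-k$. The rules can be applied exhaustively in polynomial time.
\end{lemma}

\begin{proof}
Connectedness is clear; in Rule~\ref{rule:twins}, a third vertex of $C$ survives. Each rule removes two vertices, and can be tested by inspecting either the classes of vertices with equal closed neighbourhoods or the sets of at most seven vertices. This gives the running time.

Rule~\ref{rule:pendant} lowers $\frac12|E|+\frac14(n-1)$ by $2$. By block additivity it lowers $\beta$ by $3$ if the triangle is in $\Pi$, and by $2$ otherwise.

For Rule~\ref{rule:twins}, let $a,b$ be the deleted vertices. Suppose that a maximum cut has all of $C$ on one side. Then $a$ has at least $|C|-1$ neighbours on that side and at most $|W|-|C|\le|C|-1$ on the other, so we can move $a$ without loss. By the symmetry of $C$, some maximum cut therefore separates $a$ from $b$. Every such cut contains exactly $|W|-1$ of the $2|W|-3$ edges at $a$ or $b$. So $\beta$ drops by $|W|-1$, as does $\frac12|E|+\frac14(n-1)$.

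For Rule~\ref{rule:chain}, we claim that a chain of length $\ell$ with set of inner vertices $I$ satisfies
\[
\beta(G)=\beta(G-I)+2\ell.
\]
By heredity, a subgraph in $\Pi$ has at most $\beta(G-I)$ edges avoiding $I$ and at most two edges in each triangle of the chain. In the other direction, $G[I]$ has a spanning path with $2\ell-2$ edges and $e(I,V\setminus I)=4$, so~\eqref{eq:super} gives the matching lower bound. The rule turns a chain of length three into a chain of length two and leaves $G-I$ unchanged. Hence $\beta$ drops by $2$, as does $\frac12|E|+\frac14(n-1)$.
\end{proof}

In Sections~\ref{sec:cells}--\ref{sec:count} we assume that no rule applies to $G$ and that $n>6$.

\subsection{The structure of $G-S$}\label{sec:cells}

In an ordered list of disjoint vertex sets, call a set \emph{odd} if it is joined to the union of the earlier sets by an odd number of edges. Repeated use of Lemma~\ref{lem:basic}(i) gives
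\begin{equation}\label{eq:parity}
g(X_1\cup\dots\cup X_h)\ \ge\ \sum_{j=1}^h g(X_j)+2\,\bigl|\{j: X_j\text{ is odd}\}\bigr|.
\end{equation}

\begin{lemma}\label{lem:local}
Let $P$ be a pair of any perfect matching of $G-S$, and let $P'$ be any other pair of that matching. Then:
\begin{enumerate}[(a)]
\item $e(P,P')$ is even;
\item no vertex of $G-S$ splits both $P$ and $P'$;
\item no triangle of $G-S$ that contains $P$ is in $\Pi$;
\item if $\Pi$ is bipartiteness, then $P\cup P'$ does not induce a $4$-cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
A failure of any statement gives a union of at most three pairs with positive gain, contrary to Lemma~\ref{lem:S}. For (a), apply~\eqref{eq:parity} to $P,P'$. For (b), let $v$ split both pairs and let $v'$ be its partner. By (a), both pairs are odd in the list $\{v\},P,P',\{v'\}$, so the union has gain at least $-2+4$. For (c), the triangle and the partner of its third vertex have gain at least $3-1$. For (d), a $4$-cycle in $\Pi$ has gain $4$.
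\end{proof}

Partition $V\setminus S$ into as few cliques of even order as possible, and call these cliques \emph{cells}. Such a partition exists because $G-S$ has a perfect matching. Conversely, any way of pairing up the vertices inside each cell gives a perfect matching, to which Lemma~\ref{lem:local} applies. Define a digraph on the cells by drawing an arc $K\to K'$, for $K\ne K'$, if some vertex of $K$ has both a neighbour and a non-neighbour in $K'$.

\begin{lemma}\label{lem:cells}
\begin{enumerate}[(i)]
\item Unless $\Pi$ is bipartiteness, every cell has two vertices.
\item If an edge joins two cells, then there is an arc between them in at least one direction.
\item If $K\to K'$, then every vertex of $K$ has exactly one neighbour in $K'$. Either this is the same vertex $h(K)$ for all of $K$, or $|K|=|K'|=2$ and $K\cup K'$ induces a $4$-cycle.
\item Every cell has out-degree at most one.
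\end{enumerate}
\end{lemma}

In the first alternative of (iii) we call $h(K)$ the \emph{head} of $K$. In the second we say that $K$ and $K'$ form a \emph{square}; in that case also $K'\to K$.

\begin{proof}
Statement (i) follows from Lemmas~\ref{lem:dichotomy} and~\ref{lem:local}(c). If two cells are joined by an edge but by no arc, then all edges between them are present. Their union is then an even clique, contrary to the choice of the partition. This proves (ii).

For (iii), take distinct $x,x'\in K$ and distinct $y,y'\in K'$. By Lemma~\ref{lem:local}(a), $x$ splits $\{y,y'\}$ if and only if $x'$ does. So the neighbourhoods of $x$ and $x'$ in $K'$ are equal or complementary. As $K\to K'$, all these neighbourhoods are non-empty proper subsets of $K'$. If two of them are complementary, then $x,x'$ and one neighbour of each in $K'$ induce a $4$-cycle. By Lemma~\ref{lem:local}(d) and (i), the cells form a square.

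Otherwise all vertices of $K$ have the same neighbourhood $Y$ in $K'$. Suppose that $Y$ contains two vertices $y,y'$. Some perfect matching of $G-S$ contains $xy$ and $x'y'$, because the remaining parts of $K$ and $K'$ are even cliques. A vertex of $K'\setminus Y$ splits both of these pairs, contrary to Lemma~\ref{lem:local}(b). So $|Y|=1$.

Finally, if $K$ had two out-neighbours, then by (iii) any vertex of $K$ would split a pair in each of them. This again contradicts Lemma~\ref{lem:local}(b).
\end{proof}

\subsection{Bounding the attachments to $S$}

Let $K$ be a cell. As long as $K$ has two unused vertices with different neighbourhoods in $S$, form a pair from them. Let $p$ be the number of pairs formed, and let $R$ be the set of the $|K|-2p$ unused vertices. The vertices of $R$ all have the same neighbourhood $Z$ in $S$; we put $Z=\emptyset$ if $R=\emptyset$. Define
\[
d=|Z|+\operatorname{outdeg}(K),\qquad s=\min\{|R|/2,\lfloor d/2\rfloor\},\qquad t(K)=p+s,
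\]
and let $T$ be the sum of $t(K)$ over all cells.

\begin{lemma}\label{lem:T}
$2T\le3\,(g(V)+|S|)$.
\end{lemma}

\begin{proof}
Since out-degrees are at most one, every non-empty set of cells contains a cell incident with at most two arcs inside that set. So the cells can be partitioned into three classes, none of which spans an arc. It suffices to prove $g(V)\ge2\sum_{K\in\mathcal I}t(K)-|S|$ for each class $\mathcal I$. By Lemma~\ref{lem:cells}(ii), no edge joins two cells of $\mathcal I$.

List the vertices of $S$, as singletons, followed by the cells outside $\mathcal I$. Call these sets \emph{old}; their gains add up to at least $-|S|$. We insert each $K\in\mathcal I$ into the gaps of this list as follows. The order of the sets within a gap is arbitrary.
\begin{itemize}
\item Each of the $p$ pairs goes into the gap after the first vertex of $S$ that splits it.
\item The vertices of $R$ have an odd number of neighbours in exactly the following old sets: the singletons of $Z$, and the out-neighbour of $K$ if there is one. Call these $B_1,\dots,B_d$, in list order. Choose distinct $v_1,\dots,v_{2s}\in R$, and put $\{v_j\}$ into the gap after $B_j$.
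\item What remains of $R$ is an even clique, of non-negative gain. It goes at the end of the list.
\end{itemize}
Each of the $p$ pairs has an odd number of edges to the earlier old sets, and two edges to each earlier vertex of $K$. So it is odd. The number of neighbours of $v_j$ in the earlier old sets has the parity of $j$. The earlier vertices of $K$ are $v_1,\dots,v_{j-1}$ and some whole pairs. So $\{v_j\}$ is odd too. Hence $K$ contributes at least $2p+2s(-1+2)=2t(K)$ to the right-hand side of~\eqref{eq:parity}.
\end{proof}

\subsection{Bounding the size of a cell}

\begin{lemma}\label{lem:size}
Every cell $K$ satisfies $|K|\le4t(K)+2\operatorname{indeg}(K)$.
\end{lemma}

\begin{proof}
Write $i=\operatorname{indeg}(K)$. If $K$ is in a square, then $|K|=2$ and $i\ge1$. If $s=|R|/2$, then $|K|=2t(K)$. So assume that $K$ is in no square and that $d\le2s+1$.

Obtain $C$ from $R$ by removing the heads of the in-neighbours of $K$, so that $|C|\ge|K|-2p-i$. Let $W$ consist of $K$, $Z$ and the head of $K$, if it has one. Then $|W|=|K|+d$, and by Lemma~\ref{lem:cells} every vertex of $C$ has closed neighbourhood $W$.

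We have $2|C|\le|W|$. This is trivial if $|C|\le1$. If $|C|=2$, it holds because $G$ is not a single edge and Rule~\ref{rule:pendant} does not apply. If $|C|\ge3$, then $\Pi$ is bipartiteness by Lemma~\ref{lem:cells}(i), and it holds because Rule~\ref{rule:twins} does not apply. Therefore
\[
2(|K|-2p-i)\le|K|+2s+1.
\]
As $|K|$ is even, this gives $|K|\le4p+2s+2i\le4t(K)+2i$.
\end{proof}

\subsection{Bounding the number of cells}\label{sec:count}

\begin{lemma}\label{lem:count}
There are at most $8T$ cells.
\end{lemma}

\begin{proof}
Call a cell $K$ \emph{plain} if $t(K)=0$ and $\operatorname{indeg}(K)=1$. At most $T$ cells have $t(K)\ge1$, and by Lemma~\ref{lem:size} these include all cells of in-degree $0$. The average in-degree is at most one, so the cells of in-degree at least $2$ are no more numerous than those of in-degree $0$. Hence at most $2T$ cells are not plain.

We show that every plain cell can be reached from a non-plain cell along at most three arcs. Since out-degrees are at most one, there are then at most $6T$ plain cells, and the lemma follows.

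If the claim fails, then following arcs backwards gives a walk $P_1\to P_2\to P_3\to P_4$ of plain cells. A plain cell has two vertices, by Lemma~\ref{lem:size}, and it has $p=0$ and $d\le1$. So a plain cell with an out-neighbour has no neighbour in $S$. If two of the $P_j$ coincide, we obtain a directed cycle of at most three plain cells. No other arc meets this cycle, so no edge of $G$ leaves the union of its cells, and $n\le6$. Hence the four cells are distinct.

Neither $P_2$ nor $P_3$ is in a square, since for each of them the only in-neighbour differs from the only out-neighbour. Nor is $P_1$, whose only out-neighbour is $P_2$. Let $P_0$ be the in-neighbour of $P_1$. Put $u_j=h(P_j)\in P_{j+1}$ for $0\le j\le3$, and write $P_j=\{u_{j-1},w_j\}$ for $1\le j\le3$. The three triangles $u_{j-1}w_ju_j$ cover seven distinct vertices. By Lemma~\ref{lem:cells} they contain all edges at $w_1,u_1,w_2,u_2,w_3$, and by Lemma~\ref{lem:local}(c) none of them is in $\Pi$. They form a chain of length three, so Rule~\ref{rule:chain} applies, a contradiction.
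\end{proof}

\subsection{Combined kernel}

\begin{theorem}\label{thm:half}
Let $\Pi$ be a hereditary, strongly $\frac12$-extendible property of simple or oriented graphs. If none of the three rules applies to the connected graph $G$, then $n\le492\ex(G)+63$. Consequently \APT{} has a kernel with $\cO(k)$ vertices.
\end{theorem}

\begin{proof}
Since $\ex(G)\ge0$, we may assume that $n>6$. Lemma~\ref{lem:S} gives $|S|\le3g(V)+6$, and so $T\le6g(V)+9$ by Lemma~\ref{lem:T}. The in-degrees add up to at most the number of cells. Lemmas~\ref{lem:size} and~\ref{lem:count} now yield
\[
n\le|S|+4T+2\cdot8T\le123\,g(V)+186=492\ex(G)+63.
\]
The kernelization applies the rules exhaustively. By Lemma~\ref{lem:valid}, this gives an equivalent instance $(G',k')$ with $k'\le k$. It returns the \textsc{Yes}-instance $(K_1,0)$ if $k'\le0$ or $|V(G')|\ge492k'+63$, and it returns $(G',k')$ otherwise.
\end{proof}

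Theorem~\ref{thm:easy} covers conditions 1 and 2 of Theorem~\ref{thm:main}. Theorem~\ref{thm:half} covers condition 3 for the remaining value $\lambda=\frac12$. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

The kernels above need no reduction rule under conditions 1 and 2, and three local rules otherwise. We have not tried to optimize the constants. In the case $\lambda=\frac12$, heredity is used only in Lemmas~\ref{lem:dichotomy} and~\ref{lem:valid}, and the absence of labels only in Lemma~\ref{lem:dichotomy}.

Our argument does not cover \textsc{Signed Max-Cut}, which lies outside Theorem~\ref{thm:main} and for which Etscheid and Mnich~\cite{EM} also give a linear kernel. It is natural to ask whether a version of Rule~\ref{rule:twins} for labelled cliques would extend the proof to every hereditary property of labelled graphs.

\end{document}
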